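\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{const}[prop]{Construction}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KD}{\mathfrak{D}}
\newcommand{\CatDef}{\mathrm{CatDef}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\colim}{colim}

\title{Curvature and generators in formal deformations\\ of categories: a proof by descent}
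\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Blanc, Katzarkov and Pandit: if a linear
$\infty$-category over a field $k$ has a compact generator with no
self-extensions in large positive degrees, then its formal deformations are
uncurved and have compact generators. A possibly curved deformation over
$k[t]/t^n$ which extends one step further becomes trivial over the Koszul
complex of $t$. We show that the absence of curvature, and the existence of a
compact generator, descend from this Koszul complex.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field. Gerstenhaber \cite{Ger} described the deformations of an
associative $k$-algebra in terms of its Hochschild complex. For a dg-category
this complex describes more than deformations. A cochain may have a component
of arity zero, the curvature, and Keller and Lowen \cite{KL} found cases where
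no Morita equivalence removes it. Lowen and Van den Bergh \cite{LV} proved that,
in characteristic zero, it can be removed over $k[[t]]$ if the dg-category is
cohomologically bounded above. Their result concerns sets of equivalence
classes. Blanc, Katzarkov and Pandit \cite{BKP} obtained the corresponding
theorem for spaces of deformations, over any field. The purpose of this paper is
to give a simpler proof of the latter theorem.

\medskip
\textbf{The deformation functor after Lurie.}
To a compactly generated $k$-linear $\infty$-category $\C$, Lurie
\cite[\S5.3]{DAGX} attaches the functor of its compactly generated deformations,
together with a universal map
\[
\theta:\CatDef^c_\C\longrightarrow \CatDef^\wedge_\C
\]
to a formal moduli problem. The target is governed by the Hochschild complex.
One thinks of its points as possibly curved deformations, the uncurved ones being
those in the image of $\theta$. Under a boundedness condition on $\C$, Lurie
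showed that $\theta$ is an inclusion of connected components. This leaves the
question of which components occur. The answer of \cite{BKP} is that over
$k[[t]]$ they all do.

\medskip
\textbf{Earlier arguments and later work.}
The argument of \cite{LV} is a computation with twisted objects over curved
$A_\infty$-categories. The argument of \cite{BKP} uses $\E_2$-Koszul duality to
turn a formal curved deformation into an action of $k[u]$, with $u$ of
cohomological degree $2$, and replaces the generator by the fibre of $u$. It
then returns to deformations of $\C$ through two auxiliary moduli problems. One
parametrizes deformations of a category together with an object, and its
controlling $\E_2$-algebra has to be determined. The other parametrizes
deformations of an associative algebra, and has to be shown to satisfy the
derived Schlessinger conditions.

Later work treats curvature by enlarging the notion of deformation
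\cite{LL,Leh} or by adding a complete $t$-structure \cite{Iw1,Iw2}. Lurie's
framework has also been extended to higher and to monoidal categories
\cite{ChF,ChY}. We are not aware of another proof of the theorem of \cite{BKP}.

\subsection{Main results}

Put $A_n=k[t]/t^n$. For a functor $Z$ on artinian algebras, put
$Z(k[[t]])=\lim_n Z(A_n)$. The following is \cite[Thm 1.1]{BKP}.

\begin{theo}\label{intro1}
\emph{(See Theorem \ref{main} and Proposition \ref{dictionary}).} ---
Let $k$ be any field, and let $\C$ be a $k$-linear $\infty$-category with a
compact generator $E$ such that $\Ext^m_\C(E,E)=0$ for $m\gg0$. Then
\[
\theta:\CatDef^c_\C(k[[t]])\longrightarrow\CatDef^\wedge_\C(k[[t]])
\simeq\{k[u]\text{-linear structures on }\C\}
\]
is a homotopy equivalence.
\end{theo}

Here is the idea. Let $\Lambda_n=A_n[\epsilon]$, with $d\epsilon=t$, be the
Koszul complex of $t$ on $A_n$. The composite $A_{n+1}\to A_n\to\Lambda_n$
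factors through $k$ up to homotopy. Hence a curved deformation over $A_n$ which
extends to $A_{n+1}$ is trivial, and in particular uncurved, over $\Lambda_n$.
On the other hand $\Lambda_n$, unlike the residue field, is always a perfect
$A_n$-module, and $A_n\to\Lambda_n$ behaves like a finite flat cover. It remains
to descend along this cover. Taking direct images along the same cover gives
generators, and thereby \cite[Thm 1.2]{BKP}.

\begin{theo}\label{intro2}
\emph{(See Theorem \ref{generators}).} ---
With $\C$ as in Theorem \ref{intro1}, every formal deformation $\{\C_n\}$ of
$\C$ has compact generators $E_n\in\C_n$ such that
$E_{n+1}\otimes_{A_{n+1}}A_n\simeq E_n$ and $\Ext^m_{\C_n}(E_n,E_n)=0$ for
$m\gg0$.
\end{theo}

To prove that $\theta$ is an equivalence over $k[[t]]$ we quote one result of
deformation theory, namely Lurie's injectivity statement (Theorem \ref{lurie}),
which is also an input of \cite{BKP}. No auxiliary moduli problem appears. We
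need neither the classification of formal moduli problems, nor Koszul duality,
nor the Hochschild complex, and the argument does not require a single
generator. Koszul duality enters only in the appendix, where we prove the
standard description of the target by $k[u]$-linear structures. No result of
\cite{BKP} or \cite{LV} is used.

\subsection*{Sources of the ideas}

The intermediate statement that one extra order suffices to remove curvature
(Proposition \ref{oneorder}) was found, in the Maurer--Cartan setting, by Lowen
and Van den Bergh \cite[Thm 1.3]{LV}. Our generators play the role of their
two-sided cone, and of the fibre of $u$ in \cite{BKP}. Lemma \ref{effective} is
Grothendieck's argument for the effectivity of descent data. That it applies to
linear $\infty$-categories, because base change preserves all limits, is the
observation behind Mathew's descent theorem \cite[\S3]{Mat}; see also
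\cite[App.~A]{Gai}. Pushing a generator forward along a finite cover, as in Lemma
\ref{push}, is a device used by To\"en \cite{To}. Lemma \ref{fmpdescent} is an
elementary instance of the presentation of formal moduli problems by formal
groupoids \cite[Ch.~5]{GR}. Our contribution is to apply descent to the cover
$A_n\to\Lambda_n$, and to observe that this suffices.

\subsection{General conventions}

\begin{itemize}
\item Our references for $\infty$-categories are \cite{HTT,HA}. Limits and tensor
products are derived, and $\Tot$ denotes the limit of a cosimplicial object. A
split augmented cosimplicial object is a limit diagram, and remains one after
applying any functor \cite[Lem 6.1.3.16]{HTT}.

\item A \emph{cdga} is a graded commutative dg-algebra over $k$ in which odd
elements square to zero. The grading is homological. In any characteristic, a
cdga functorially determines an $\E_\infty$-algebra, hence an $\E_2$-algebra.

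\item A \emph{monomorphism} of spaces, written $X\subseteq Y$, is an equivalence
onto a union of components. Given a diagram of monomorphisms $X_i\subseteq Y_i$,
we have $\lim X_i\subseteq\lim Y_i$. A point of $\lim Y_i$ lies in $\lim X_i$
exactly when each of its projections lies in the corresponding $X_i$.
\end{itemize}

\section{Formal moduli problems and Koszul complexes}

We recall the definition of a formal moduli problem, and deduce from it that
such a functor satisfies descent along $A_n\to\Lambda_n$.

\subsection{Reminders on formal moduli problems}

An $\E_2$-algebra $R$ over $k$ is \emph{artinian} if it is connective, $\pi_*R$
has finite total dimension, and $\pi_0R$ is local with residue field $k$. A
\emph{formal moduli problem} is a functor $Y$ from artinian $\E_2$-algebras to
spaces such that $Y(k)$ is contractible and
\[
Y(R_0\times_{R_{01}}R_1)\xrightarrow{\ \sim\ }Y(R_0)\times_{Y(R_{01})}Y(R_1)
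\]
whenever $\pi_0R_0$ and $\pi_0R_1$ surject onto $\pi_0R_{01}$. The surjectivity
is automatic if $\pi_0R_{01}=k$.

\subsection{Descent along the Koszul complex}

\begin{const}\label{koszul}
Let $\Lambda_n=A_n[\epsilon]$ be the cdga obtained by adjoining an exterior
variable $\epsilon$ of degree $1$ with $d\epsilon=t$. For $n\ge0$ put
$K_n=\Lambda_{n+1}/(t^n\epsilon)$. The underlying complex of $K_n$ is the
injection $t:k[t]/t^n\to k[t]/t^{n+1}$, so the augmentation $K_n\to k$ is a
quasi-isomorphism. For $n\geq1$ we have a commutative square of cdgas over $k[t]$
\begin{equation}\label{square}
\begin{CD}
A_{n+1} @>>> K_n\\
@VVV @VVV\\
A_n @>>> \Lambda_n.
\end{CD}
\end{equation}
The vertical maps are surjective and have the same kernel $k\cdot t^n$.
Therefore \eqref{square} is a pullback square of artinian $\E_2$-algebras.
\end{const}

\begin{const}\label{cech}
For a cdga $R$ over $k[t]$ and $p\ge0$, put
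\[
R^p=R[\epsilon_0,\dots,\epsilon_p],\qquad |\epsilon_j|=1,\quad d\epsilon_j=t.
\]
A map $f:[p]\to[q]$ acts by $\epsilon_j\mapsto\epsilon_{f(j)}$. The resulting
cosimplicial cdga $R^\bullet$ is the \v{C}ech nerve of $R\to R^0$. As an
$R$-module, $R^0$ is the cone of $t:R\to R$, so $R^\bullet$ is also the derived
\v{C}ech nerve. We identify $A_n^0$ with $\Lambda_n$. If $R$ is one of the
algebras in \eqref{square}, then each $R^p$ is artinian with $\pi_0R^p=k$.
\end{const}

\begin{lem}\label{fmpdescent}
For every formal moduli problem $Y$ and every $n\ge1$, the map
$Y(A_n)\to\Tot Y(A_n^\bullet)$ is an equivalence.
\end{lem}

\begin{proof}
Call $R$ \emph{good} if $Y(R)\to\Tot Y(R^\bullet)$ is an equivalence. If $t=de$
for some $e\in R$ of degree $1$, then $\epsilon_0\mapsto e$ is a retraction of
$R\to R^0$. The augmented \v{C}ech nerve is then split, and $R$ is good. Thus
$A_1$ is good (take $e=0$), and so are $K_n$ and $\Lambda_n$ (take
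$e=\epsilon$).

After applying $R\mapsto R^p$ to \eqref{square}, the vertical maps are still
surjective with the same kernel, so the square is still a pullback. Since
$\pi_0\Lambda_n=\pi_0\Lambda_n^p=k$, both $R\mapsto Y(R)$ and
$R\mapsto\Tot Y(R^\bullet)$ carry \eqref{square} to a pullback square. Hence
$A_{n+1}$ is good if $A_n$ is, and we conclude by induction.
\end{proof}

\section{Reminders on linear categories and their deformations}

\subsection{Linear \texorpdfstring{$\infty$}{infinity}-categories}\label{linear}

Let $A$ be an $\E_\infty$-algebra over $k$. An \emph{$A$-linear
$\infty$-category} is a module over $\Mod_A$ in the $\infty$-category of
presentable $\infty$-categories and colimit-preserving functors. These form an
$\infty$-category $\PrL_A$, which has small limits. A \emph{set of compact
generators} of $\D\in\PrL_A$ is a set $S$ of compact objects such that
$\Ext^*_\D(F,M)=0$ for all $F\in S$ implies $M\simeq0$. If there is one, $\D$ is
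\emph{compactly generated}. We use the following standard facts.

\begin{itemize}
\item[(a)] For a map $A\to B$, the base change
$\D\otimes_AB=\D\otimes_{\Mod_A}\Mod_B$ is left adjoint to restriction of
scalars. By \cite[Thms 4.8.4.6 and 4.8.4.1]{HA} there are natural equivalences
\[
\D\otimes_AB\simeq\Mod_B(\D)\simeq\mathrm{Fun}^{\mathrm L}_A(\Mod_B,\D).
\]
The last expression shows that $\D\mapsto\D\otimes_AB$ preserves small limits.

\item[(b)] The forgetful functor $U:\Mod_B(\D)\to\D$ is conservative and
preserves colimits. Its left adjoint is $M\mapsto M\otimes_AB$.

\item[(c)] If a functor between linear $\infty$-categories has a right adjoint
which is conservative and preserves colimits, then it carries sets of compact
generators to sets of compact generators. This is immediate from the adjunction.
By (b), it applies to $M\mapsto M\otimes_AB$.
\end{itemize}

\begin{df}
A $k$-linear $\infty$-category $\C$ is \emph{tamely compactly generated} if it is
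compactly generated and, for each pair of compact objects $F,F'$, the group
$\Ext^m_\C(F,F')$ vanishes for $m\gg0$.
\end{df}

The hypothesis of Theorem \ref{intro1} implies this condition, because every
compact object lies in the thick subcategory generated by $E$.

\subsection{Deformations of categories}

Let $\C$ be a compactly generated $k$-linear $\infty$-category. We use three
functors on artinian $\E_2$-algebras from \cite[\S5.3]{DAGX}.

\begin{itemize}
\item $\CatDef_\C(R)$ is the space of right $R$-linear $\infty$-categories $\D$
equipped with an equivalence $\D\otimes_Rk\simeq\C$. We only evaluate it on
$\E_\infty$-algebras, where it is the fibre of
$(\PrL_R)^\simeq\to(\PrL_k)^\simeq$ over $\C$.

\item $\CatDef^c_\C(R)\subseteq\CatDef_\C(R)$ consists of the deformations for
which $\D$ is compactly generated.

\item $\CatDef^\wedge_\C$ is the target of the initial map $\theta$ from
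$\CatDef^c_\C$ to a formal moduli problem. It is also the formal moduli problem
associated with $\CatDef_\C$.
\end{itemize}

\begin{theo}[{Lurie \cite[Prop 5.3.21 and Thm 5.1.9]{DAGX}}]\label{lurie}
If $\C$ is tamely compactly generated, then
$\theta:\CatDef^c_\C(R)\to\CatDef^\wedge_\C(R)$ is a monomorphism for every
artinian $\E_2$-algebra $R$.
\end{theo}

\section{Curvature and generators by descent}

We first show that deformations and compact generators descend along
$A_n\to\Lambda_n$, and then prove the two theorems.

\subsection{Descent of deformations and of generators}

\begin{lem}\label{effective}
Let $A\to B$ be a map of $\E_\infty$-algebras with \v{C}ech nerve $B^\bullet$.
The base change functor $\PrL_A\to\Tot\PrL_{B^\bullet}$ is essentially
surjective. Consequently the map
$\CatDef_\C(A_n)\to\Tot\CatDef_\C(A_n^\bullet)$ is surjective on $\pi_0$.
\end{lem}

\begin{proof}
Let $\D^\bullet$ be an object of $\Tot\PrL_{B^\bullet}$. View it as a
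cosimplicial $A$-linear $\infty$-category, and augment it by its limit
$\D^{-1}=\Tot\D^\bullet$. The projections induce a morphism
$\D^{-1}\otimes_AB^\bullet\to\D^\bullet$ in $\Tot\PrL_{B^\bullet}$. It suffices
to show that its component in degree $0$ is an equivalence, since the other
components are base changes of that one.

The inclusions $[0]\to[0]\star[p]\leftarrow[p]$, where $[0]\star[p]=[p+1]$, give
a map of augmented cosimplicial $B$-linear $\infty$-categories
\[
\D^p\otimes_AB\longrightarrow\D^{p+1},\qquad p\ge-1.
\]
It is an equivalence for $p\ge0$, because $B^p\otimes_AB\simeq B^{p+1}$ and
$\D^p\otimes_{B^p}B^{p+1}\simeq\D^{p+1}$. Its source is a limit diagram by
\S\ref{linear}(a). Its target is split, hence also a limit diagram. So it is an
equivalence for $p=-1$, as required.

For the last assertion take $A=A_n$ and $B=\Lambda_n$. The augmentations make
$(\PrL_A)^\simeq\to\Tot(\PrL_{B^\bullet})^\simeq$ a map of spaces over
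$(\PrL_k)^\simeq$. It is surjective on $\pi_0$, hence so is its pullback to the
fibres over $\C$.
\end{proof}

\begin{lem}\label{push}
Let $\D$ be an $A_n$-linear $\infty$-category. The forgetful functor
$U:\D\otimes_{A_n}\Lambda_n\to\D$ carries sets of compact generators to sets of
compact generators.
\end{lem}

\begin{proof}
Since $U$ preserves colimits, it has a right adjoint $G$. The composite $UG$ is
right adjoint to tensoring with the $A_n$-module
$\Lambda_n=\mathrm{cofib}(t:A_n\to A_n)$, so
\[
UG(M)\simeq\mathrm{fib}(t:M\to M).
\]
Thus $UG$ preserves colimits, and by \S\ref{linear}(b) so does $G$. If
$G(M)\simeq0$, then $t$ is both invertible and nilpotent on $M$, whence
$M\simeq0$. So the exact functor $G$ is conservative, and \S\ref{linear}(c)
applies.
\end{proof}

\subsection{Formal deformations}

\begin{theo}\label{main}
Let $\C$ be a tamely compactly generated $k$-linear $\infty$-category. Then
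$\theta:\CatDef^c_\C(k[[t]])\to\CatDef^\wedge_\C(k[[t]])$ is a homotopy
equivalence.
\end{theo}

The theorem follows from a statement at finite order.

\begin{prop}\label{oneorder}
Let $\C$ be as in Theorem \ref{main} and let $n\ge1$. Every point of
$\CatDef^\wedge_\C(A_n)$ which lifts to $\CatDef^\wedge_\C(A_{n+1})$ is in the
essential image of $\theta$.
\end{prop}

In the next two proofs we write $X=\CatDef^c_\C$ and $Y=\CatDef^\wedge_\C$. By
Theorem \ref{lurie}, $\theta$ identifies $X$ with a subfunctor of $Y$.

\begin{proof}[Proof of Theorem \ref{main}]
We have $\lim_nX(A_n)\subseteq\lim_nY(A_n)$. The projection to $Y(A_n)$ of any
point of $\lim_nY(A_n)$ lifts to $Y(A_{n+1})$, so it lies in $X(A_n)$ by
Proposition \ref{oneorder}. The point therefore lies in $\lim_nX(A_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneorder}]
Let $\alpha\in Y(A_n)$ be a point which lifts to $Y(A_{n+1})$. Consider the
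square
\[
\begin{CD}
X(A_n) @>>> \Tot X(A_n^\bullet)\\
@V{\theta}VV @VV{\theta}V\\
Y(A_n) @>{\sim}>> \Tot Y(A_n^\bullet),
\end{CD}
\]
whose bottom map is an equivalence by Lemma \ref{fmpdescent}.

By \eqref{square}, the image of $\alpha$ in $Y(A_n^0)=Y(\Lambda_n)$ comes from
$Y(K_n)$. Since $K_n\simeq k$, both $X(K_n)$ and $Y(K_n)$ are contractible, so
this image lies in $X(A_n^0)$. It follows that the image of $\alpha$ in
$Y(A_n^p)$ lies in $X(A_n^p)$ for every $p$. Thus the image $\gamma$ of $\alpha$
in $\Tot Y(A_n^\bullet)$ lies in $\Tot X(A_n^\bullet)$.

By Lemma \ref{effective}, the point
$\gamma\in\Tot X(A_n^\bullet)\subseteq\Tot\CatDef_\C(A_n^\bullet)$ comes from a
deformation $\D\in\CatDef_\C(A_n)$. Its base change $\D\otimes_{A_n}\Lambda_n$ is
the component of $\gamma$ in degree $0$, and so is compactly generated. By Lemma
\ref{push}, $\D$ is compactly generated, that is, $\D\in X(A_n)$. Now
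$\theta(\D)$ and $\alpha$ both map to $\gamma$ under the bottom equivalence.
Hence $\theta(\D)\simeq\alpha$.
\end{proof}

We turn to generators. Here only Lemma \ref{push} is needed, and the deformation
is not assumed to be compactly generated.

\begin{theo}\label{generators}
Let $\C$ be a $k$-linear $\infty$-category with a compact generator $E$, and let
$\{\C_n\}_{n\ge1}$ be a point of $\CatDef_\C(k[[t]])$.
\begin{enumerate}
\item There are compact generators $E_n\in\C_n$ with
$E_{n+1}\otimes_{A_{n+1}}A_n\simeq E_n$.
\item The $A_n$-algebras $B_n=\End_{\C_n}(E_n)$ form a formal deformation of
$B_1$, and $\C_n$ is $A_n$-linearly equivalent to the $\infty$-category of right
$B_n$-modules.
\item If $\Ext^m_\C(E,E)=0$ for $m\gg0$, then $\Ext^m_{\C_n}(E_n,E_n)=0$ for
$m\gg0$, with a bound independent of $n$.
\end{enumerate}
\end{theo}

\begin{proof}
For a cdga $R$ over $A_j$ put $\C_R=\C_j\otimes_{A_j}R$. The given equivalences
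$\C_{j+1}\otimes_{A_{j+1}}A_j\simeq\C_j$ make this independent of $j$. Consider
the tower of quotient maps
\[
\cdots\to K_2\to\Lambda_2\to K_1\to\Lambda_1\to K_0=k.
\]
Each $K_{n+1}\to K_n$ is a quasi-isomorphism, so each
$\C_{K_{n+1}}\to\C_{K_n}$ is an equivalence. Hence $E\in\C_{K_0}$ lifts to a
compatible sequence of compact generators of the $\C_{K_n}$. Their images
$F_n\in\C_{\Lambda_n}$ satisfy
$F_{n+1}\otimes_{\Lambda_{n+1}}\Lambda_n\simeq F_n$, and are compact generators
by \S\ref{linear}(c). By Lemma \ref{push}, $E_n=U(F_n)$ is a compact generator of
$\C_n$. Since $\Lambda_n\simeq\Lambda_{n+1}\otimes_{A_{n+1}}A_n$, we have
\[
E_n\simeq U(F_{n+1}\otimes_{\Lambda_{n+1}}\Lambda_n)\simeq
U(F_{n+1})\otimes_{A_{n+1}}A_n=E_{n+1}\otimes_{A_{n+1}}A_n.
\]
This proves (1).

As $E_n$ is compact, the mapping complex from $E_n$ to $E_n\otimes_{A_n}V$ is
$B_n\otimes_{A_n}V$ for every $A_n$-module $V$. Taking $V=A_j$ with $j\le n$ and
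using adjunction, we see that the algebra map $B_n\otimes_{A_n}A_j\to B_j$ is an
equivalence. The $A_n$-linear functor $-\otimes_{B_n}E_n$ from right
$B_n$-modules to $\C_n$ is an equivalence because $E_n$ is a compact generator
(Schwede--Shipley, see \cite[Thm 7.1.2.1]{HA}). This proves (2).

Finally, the filtration of $A_n$ by powers of $t$ exhibits $B_n$ as an iterated
extension of $n$ copies of $B_n\otimes_{A_n}k\simeq B_1$. Under the hypothesis of
(3), $\C$ is tamely compactly generated, so there is an $m_0$ with
$\pi_{-m}B_1=0$ for $m\ge m_0$. Then
$\Ext^m_{\C_n}(E_n,E_n)=\pi_{-m}B_n=0$ for all $m\ge m_0$ and all $n$.
\end{proof}

\appendix

\section{Formal deformations as \texorpdfstring{$k[u]$}{k[u]}-linear structures}

For an augmented $\E_2$-algebra $B$, let $\Spf B$ be the functor sending an
artinian $R$ to the space of augmented maps $B\to R$. In \cite{BKP} the space
$Z(k[[t]])$ is defined as $\Map(\Spf k[[t]],Z)$, and the two identifications
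below are used. They are independent of the preceding sections. We prove them in
order to recover the theorem in each of its original forms. Here $k[u]$ is the
polynomial cdga with $|u|=-2$ and zero differential.

\begin{prop}\label{dictionary}
\begin{enumerate}
\item For every functor $Z$ from artinian $\E_2$-algebras to spaces, the natural
map $\Map(\Spf k[[t]],Z)\to\lim_nZ(A_n)$ is an equivalence.
\item The space $\lim_n\CatDef^\wedge_\C(A_n)$ is equivalent to the space of left
$k[u]$-linear structures on $\C$.
\end{enumerate}
\end{prop}

Let $\KD$ be the Koszul duality functor on augmented $\E_2$-algebras. We quote
the following from \cite{DAGX}.
\begin{itemize}
\item[(i)] There are natural equivalences $\Map(B,\KD B')\simeq\Map(B',\KD B)$.
The algebra $\KD B$ is the linear dual of the twofold bar construction, so its
underlying associative algebra is naturally $\End_{k\otimes_Bk}(k)$
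(\S\S4.3--4.4).
\item[(ii)] The square-zero extension $k\oplus k[m]$ is the Koszul dual of the
free $\E_2$-algebra on $k[-m-2]$ (Prop 4.5.6). A map of formal moduli problems is
an equivalence if it is one on $k\oplus k[m]$ for all $m\geq 0$ (Prop 1.2.10).
\item[(iii)] If the homotopy groups of the augmentation ideal $\mathfrak m_B$ are
finite-dimensional and vanish in degrees $>-2$, then $B\simeq\KD\KD B$
(Thm 4.4.5).
\item[(iv)] There is an $\E_2$-algebra $\xi(\C)$, the center of $\C$, such that
$\Map_{\E_2}(B,\xi(\C))$ is the space of left $B$-linear structures on $\C$.
Moreover $\CatDef^\wedge_\C(R)\simeq\Map_{\E_2}(\KD R,\xi(\C))$, naturally in the
artinian algebra $R$ (Def 5.3.10, Rem 5.3.11, Thm 5.3.16).
\end{itemize}

\begin{lem}\label{duals}
The natural map $\colim_n\KD A_n\to\KD k[[t]]$ is an equivalence, and
$\KD k[[t]]\simeq k[u]$ as augmented $\E_2$-algebras.
\end{lem}

\begin{proof}
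Resolve $k$ over $k[[t]]$ by the Koszul complex $k[[t]][\epsilon]$. For $n\geq2$,
resolve it over $A_n$ by Tate's cdga $\Lambda_n\langle y\rangle$ \cite{Ta}, where
$y$ is a divided power variable of degree $2$ and
$dy^{(r)}=t^{n-1}\epsilon\,y^{(r-1)}$. As a complex, this is the periodic
resolution with differentials $t$ and $t^{n-1}$. The projection
$A_{n+1}\to A_n$ lifts to these resolutions by $\epsilon\mapsto\epsilon$ and
$y^{(r)}\mapsto t^ry^{(r)}$. Setting $t=0$, we obtain
\[
k\otimes_{k[[t]]}k=k[\epsilon]\ \subset\
k[\epsilon]\langle y\rangle=k\otimes_{A_n}k,
\]
with zero differentials. The transition map
$k\otimes_{A_{n+1}}k\to k\otimes_{A_n}k$ is the retraction onto $k[\epsilon]$
which kills all $y^{(r)}$ with $r\ge1$, followed by this inclusion. By (i), the
map $\pi_*\KD A_n\to\pi_*\KD k[[t]]$ is therefore surjective, and its kernel maps
to zero in $\pi_*\KD A_{n+1}$. Filtered colimits of algebras are computed on
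underlying complexes, so the first assertion follows.

Next, the Koszul complex of $u$ shows that $k\otimes_{k[u]}k$ is the exterior
algebra $k[\eta]$ with $|\eta|=-1$. Over $k[\eta]$, the module $k$ has the
semifree resolution
\[
P=\bigoplus_{r\ge0}k[\eta]\,x_r,\qquad |x_r|=0,\quad dx_r=\eta x_{r-1},
\quad x_{-1}=0.
\]
Letting $t$ act by the locally nilpotent operator $x_r\mapsto x_{r-1}$ defines an
algebra map $k[[t]]\to\End_{k[\eta]}(P)$. It is a quasi-isomorphism, since its
composite with the quasi-isomorphism
$\End_{k[\eta]}(P)\to\mathrm{Hom}_{k[\eta]}(P,k)=\prod_{r\ge0}k$ is bijective. By
(i), $\KD k[u]$ is discrete with $\pi_0=k[[t]]$. A discrete $\E_2$-algebra is
just a commutative algebra, so $\KD k[u]\simeq k[[t]]$ as augmented
$\E_2$-algebras. By (iii), $k[u]\simeq\KD k[[t]]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dictionary}]
Each $\Spf B$ is a formal moduli problem. So is the objectwise colimit
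$\colim_n\Spf A_n$, because filtered colimits of spaces commute with pullbacks.
By (i) and (ii),
\[
(\Spf B)(k\oplus k[m])\simeq\Map_{\Mod_k}(k[-m-2],\mathfrak m_{\KD B}),
\]
naturally in $B$. Lemma \ref{duals} and (ii) now show that
$\colim_n\Spf A_n\to\Spf k[[t]]$ is an equivalence, and (1) follows from the
Yoneda lemma. For (2), Lemma \ref{duals} and (iv) give
\[
\lim_n\CatDef^\wedge_\C(A_n)\simeq\Map_{\E_2}(\colim_n\KD A_n,\xi(\C))
\simeq\Map_{\E_2}(k[u],\xi(\C)).\qedhere
\]
\end{proof}

\end{document}
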